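\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{url,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\up}{up}

\title{Opposite vertices in flag polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky and Nevo proved that the boundary complex $\Delta$ of a flag
$d$-polytope satisfies
$(1+t)\sum_v h_{\lk_v\Delta}(t)\le f_0(\Delta)h_\Delta(t)$ coefficientwise,
with equality only for the crosspolytope, and deduced that
$h_1h_i\ge(d-i+1)h_{i-1}+(i+1)h_{i+1}$. We give a short proof that uses
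neither matching theory nor commutative algebra. For each coefficient, the
vertices whose term might exceed its share lie in a single facet, and each of
them is paid for by the vertex opposite to it.
\end{abstract}

\section{Introduction}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices
is a face. Gal~\cite{Gal} conjectured that flag homology spheres have
nonnegative $\gamma$-vectors, and Chudnovsky and Nevo~\cite{CN} proposed the
stronger Link Conjecture, that passing to a vertex link never increases an
entry of the $\gamma$-vector. One consequence of their conjecture is the
coefficientwise inequality
\begin{equation}\label{eq:main}
(1+t)\sum_{v\in\Delta_0}h_{\lk_v\Delta}(t)\le f_0(\Delta)\,h_\Delta(t),
\end{equation}
where $\Delta_0$ is the vertex set of $\Delta$ and $f_0(\Delta)=|\Delta_0|$.
They established it unconditionally for polytopes. (References to~\cite{CN}
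follow the numbering of the arXiv version.)

\begin{theorem}[{\cite[Thm.~1.6]{CN}}]\label{thm:main}
Let $\Delta$ be the boundary complex of a flag simplicial $d$-polytope,
$d\ge1$. Then \eqref{eq:main} holds, with equality if and only if $\Delta$ is
the boundary complex of the $d$-crosspolytope.
\end{theorem}

\begin{corollary}[{\cite[Cor.~1.8]{CN}}]\label{cor:h}
For such $\Delta$ and all $0\le i\le d$, with $h_{-1}=h_{d+1}=0$,
\[h_1h_i\ge(d-i+1)h_{i-1}+(i+1)h_{i+1}.\]
\end{corollary}

Two routes to \eqref{eq:main} are known. The one in~\cite{CN} obtains an
inequality for each nonedge from a line shelling, and sums these along a
half-integral perfect matching of the graph of nonedges. To get the matching,
it shows by induction that every facet is disjoint from another facet, verifies
a Tutte-type criterion, and invokes the decomposition of half-integral
matchings into edges and odd cycles.

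The other route is algebraic. Stanley's monotonicity
theorem~\cite[Thm.~2.1]{Stanley}, applied to the link of a vertex $v$ inside
its antistar, gives $(1+t)h_{\lk_v\Delta}(t)\le h_\Delta(t)$; see
Athanasiadis~\cite[Prop.~3.6]{Ath-theta} and Park~\cite[Prop.~1.1]{Park}. This
is more than \eqref{eq:main}, and it is valid for all flag homology spheres.
It rests, however, on the theory of Cohen--Macaulay face rings: Reisner's
theorem, for both link and antistar, and a specially chosen system of
parameters.

The proof given here needs only the basic properties of polar and simple
polytopes. It keeps the inequality for a nonedge~\cite[Lem.~4.1]{CN}, which we
prove from scratch, and replaces everything else by the following statement,
whose proof takes a few lines.

\begin{proposition}\label{prop:weights}
Let $\Delta$ be a flag complex which is the boundary of a simplicial polytope,
or more generally a homology sphere. If $c:\Delta_0\to\mathbb R$ satisfies
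$c(u)+c(v)\le0$ for every nonedge $uv$, then $\sum_{v\in\Delta_0}c(v)\le0$.
\end{proposition}

This is the linear programming dual of the assertion that the nonedges carry a
fractional perfect matching. The gain comes from working on the dual side:
there is no need for one matching that serves all vertices and all coefficients
at once. For a given $c$, it is enough to pair up at most $2d$ vertices, and a
suitable facet displays the pairs.

Both ingredients of the proposition have precedents. A clique is extended to a
facet in the verification of the Tutte-type criterion in~\cite[Sec.~4]{CN}. That
the vertices opposite to a facet are distinct is a known fact, used for instance
by Athanasiadis~\cite[proof of Thm.~1.2]{Ath-flag}. What this note adds is to
apply them directly to the terms of \eqref{eq:main}.

\textbf{Outline.} Sec.~\ref{sec:prelim} fixes notation and recalls how a linear
function computes the $h$-vector. Theorem~\ref{thm:main} and
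Corollary~\ref{cor:h} are proved in Sec.~\ref{sec:proof}. The last two sections
are not needed for these proofs: Sec.~\ref{sec:matching} recovers the matching
theorem of~\cite{CN}, and Sec.~\ref{sec:balanced} treats balanced polytopes.

\section{Preliminaries}\label{sec:prelim}

The facts on polytopes used below can be found in~\cite[Ch.~2--3]{Ziegler}.
Inequalities between polynomials are always coefficientwise.

\subsection{Simplicial complexes}
A \emph{nonedge} of $\Delta$ is a pair of distinct vertices that is not a face.
The \emph{link} of a vertex $v$ is
$\lk_v\Delta=\{\sigma\in\Delta:\ v\notin\sigma,\ \sigma\cup\{v\}\in\Delta\}$.

Let $\Delta$ be the boundary complex of a simplicial $d$-polytope, or a homology
$(d-1)$-sphere. Every facet $F$ of $\Delta$ has $d$ vertices, and for each
$v\in F$ there is exactly one vertex $v'\notin F$ such that
$(F\setminus\{v\})\cup\{v'\}$ is a facet. We call $v'$ the vertex
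\emph{opposite} to $v$ with respect to $F$.

\begin{observation}\label{obs:opposite}
If $\Delta$ is flag, then for each facet $F$ the pairs $vv'$, $v\in F$, are $d$
pairwise disjoint nonedges.
\end{observation}

Indeed, $v'$ is adjacent to all of $F\setminus\{v\}$. It is not adjacent to $v$,
as otherwise $F\cup\{v'\}$ would be a face. So $v$ is the only nonneighbor of
$v'$ in $F$, and $v'$ determines $v$.

\subsection{$h$-vectors and linear functions}
The \emph{$h$-polynomial} of a $(d-1)$-dimensional complex $\Delta$ is
\[h_\Delta(t)=\sum_{i=0}^d h_i(\Delta)t^i
=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|}.\]
In particular $h_1(\Delta)=f_0(\Delta)-d$, and $h_\Delta(1)$ is the number of
faces with $d$ vertices.

Let $\Delta$ be the boundary complex of a simplicial $d$-polytope
$P\subset\mathbb R^d$ with the origin in its interior, and let
\[Q=\{x\in\mathbb R^d:\ \langle x,v\rangle\le1\text{ for all }v\in\Delta_0\}\]
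be the polar polytope. The faces $\sigma\in\Delta$ are in bijection with the
nonempty faces
\[Q_\sigma=\{x\in Q:\ \langle x,v\rangle=1\text{ for all }v\in\sigma\}\]
of $Q$, and $\dim Q_\sigma=d-|\sigma|$. The polytope $Q$ is \emph{simple}: each
vertex $x$ lies on $d$ edges, and any $k$ of them are the edges at $x$ of a
unique face, of dimension $k$. Each facet $Q_v$ is a simple $(d-1)$-polytope
whose nonempty faces correspond in the same way to the faces of $\lk_v\Delta$.

Fix a linear function $\ell$ that is \emph{generic}, meaning injective on the
vertices of $Q$. For a vertex $x$ of $Q$, let $\up(x)$ be the number of edges
along which $\ell$ increases from $x$. If $x\in Q_v$, let $\up_v(x)$ be the
number of those that lie in $Q_v$. The next lemma is classical
(cf.~\cite{McMullen} and~\cite[Sec.~3.4]{Ziegler}).

\begin{lemma}\label{lem:count}
With $x$ ranging over vertices,
\[h_\Delta(t)=\sum_{x\in Q}t^{\up(x)}\qquad\text{and}\qquad
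h_{\lk_v\Delta}(t)=\sum_{x\in Q_v}t^{\up_v(x)}.\]
\end{lemma}

\begin{proof}
By definition, $h_\Delta(t)$ is the sum of $t^{d-\dim G}(1-t)^{\dim G}$ over
the nonempty faces $G$ of $Q$. Group the faces by their $\ell$-maximal vertex.
Those with maximal vertex $x$ correspond to the subsets of the $d-m$ descending
edges at $x$, where $m=\up(x)$. They contribute
$\sum_k\binom{d-m}{k}t^{d-k}(1-t)^k=t^m$. The same count in $Q_v$ gives the
second formula.
\end{proof}

\section{Pairing opposite vertices}\label{sec:proof}

We begin with the inequality of~\cite[Lem.~4.1]{CN}. The argument is the polar
form of the line shelling used there.

\begin{lemma}\label{lem:nonedge}
If $uv$ is a nonedge in the boundary complex $\Delta$ of a simplicial polytope
$P$, then
\[h_{\lk_v\Delta}(t)+t\,h_{\lk_u\Delta}(t)\le h_\Delta(t).\]
\end{lemma}

\begin{proof}
No facet of $P$ contains both $u$ and $v$, so their midpoint is interior to $P$.
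Take it as the origin, so that $u=-v$. Then $\langle\cdot,v\rangle$ attains its
maximum on $Q$ exactly on $Q_v$, and its minimum exactly on $Q_u$. These two
facets are disjoint. Let $\ell$ be a generic perturbation of
$\langle\cdot,v\rangle$ that preserves all strict inequalities between its
values at vertices of $Q$.

At a vertex $x$ of $Q_v$, the one edge that leaves $Q_v$ descends, so
$\up(x)=\up_v(x)$. At a vertex $x$ of $Q_u$, the one edge that leaves $Q_u$
ascends, so $\up(x)=\up_u(x)+1$. By Lemma~\ref{lem:count}, the vertices of $Q_v$
and $Q_u$ contribute $h_{\lk_v\Delta}(t)+t\,h_{\lk_u\Delta}(t)$ to
$h_\Delta(t)$. Every other vertex contributes a power of $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Any two vertices with $c>0$ are adjacent. As $\Delta$ is flag, all such vertices
lie in one facet $F$. By Observation~\ref{obs:opposite}, the pairs $vv'$,
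$v\in F$, are disjoint nonedges, so each of them contributes $c(v)+c(v')\le0$ to
the sum. Every remaining vertex $w$ is outside $F$, and so contributes
$c(w)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i$, and let $c(v)$ be the coefficient of $t^i$ in
\[(1+t)h_{\lk_v\Delta}(t)-h_\Delta(t).\]
For a nonedge $uv$, add the inequality of Lemma~\ref{lem:nonedge} to the one
with $u$ and $v$ interchanged. This gives $c(u)+c(v)\le0$. By
Proposition~\ref{prop:weights} we have $\sum_vc(v)\le0$, which is
\eqref{eq:main} in degree $i$.

Suppose that equality holds in \eqref{eq:main}, and let $N$ be the number of
facets. Setting $t=1$ gives $2dN=f_0(\Delta)N$, so $f_0(\Delta)=2d$. Hence the
$d$ nonedges of Observation~\ref{obs:opposite} partition $\Delta_0$, and every
facet consists of one vertex from each pair. In any facet, the vertex opposite
to $w$ must therefore be the partner of $w$. Exchanging vertices one at a time,
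we see that all $2^d$ choices are facets, so $\Delta$ is the boundary of the
crosspolytope. Conversely, for the crosspolytope $h_\Delta(t)=(1+t)^d$ and
$h_{\lk_v\Delta}(t)=(1+t)^{d-1}$ for all $v$, so equality holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:h}]
Each of the $d$ facets of $Q$ through a vertex $x$ omits a different edge at
$x$. So if $\up(x)=m$, then $\up_v(x)=m-1$ for $m$ of these facets $Q_v$, and
$\up_v(x)=m$ for the other $d-m$. Lemma~\ref{lem:count} now gives McMullen's
formula~\cite{McMullen},
\[\sum_{v\in\Delta_0}h_i(\lk_v\Delta)=(i+1)h_{i+1}+(d-i)h_i.\]
Thus in degree $i$, inequality \eqref{eq:main} reads
$(i+1)h_{i+1}+dh_i+(d-i+1)h_{i-1}\le(h_1+d)h_i$.
\end{proof}

\section{Half-integral matchings}\label{sec:matching}

Although we did not use it, the matching theorem of Chudnovsky and Nevo also
follows from Proposition~\ref{prop:weights}.

\begin{theorem}[{\cite[Thm.~1.7]{CN}}]\label{thm:matching}
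Let $G$ be the graph on $\Delta_0$ formed by the nonedges of a flag homology
sphere $\Delta$. Then $G$ has a spanning subgraph whose components are single
edges and odd cycles. Giving weight $1$ to the single edges, $\frac12$ to the
edges of the cycles and $0$ to all others yields a half-integral perfect
matching.
\end{theorem}

\begin{proof}
For $S\subseteq\Delta_0$, let $T$ be the set of vertices with a $G$-neighbor in
$S$, and put $c=\mathbf 1_S-\mathbf 1_T$. If $uv$ is an edge of $G$, then
$\mathbf 1_S(u)\le\mathbf 1_T(v)$ and $\mathbf 1_S(v)\le\mathbf 1_T(u)$, so
$c(u)+c(v)\le0$. Proposition~\ref{prop:weights} gives $|S|\le|T|$. Since this
holds for every $S$, Hall's marriage theorem~\cite{Hall} provides a permutation
of $\Delta_0$ that sends each vertex to a $G$-neighbor. Keep its odd cycles, and
take alternate edges from its even cycles.
\end{proof}

\section{Balanced polytopes}\label{sec:balanced}

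A simplicial $d$-polytope is \emph{balanced} if its graph has a proper coloring
with $d$ colors. Inequality \eqref{eq:main} was shown for these polytopes
in~\cite[Sec.~5]{CN}, and the pairing argument covers them too.

Every facet contains each color once, so opposite vertices have the same color.
Hence every color class has at least two vertices. Let $c$ satisfy
$c(u)+c(v)\le0$ on nonedges. The vertices with $c>0$ are pairwise adjacent, so
their colors are distinct. Pair each of them with another vertex of its own
color. These pairs are disjoint nonedges, and $\sum_vc(v)\le0$ follows as
before. Lemma~\ref{lem:nonedge} does not assume flagness, so we obtain
\eqref{eq:main} and Corollary~\ref{cor:h} for balanced polytopes.

If equality holds in \eqref{eq:main}, then again $f_0(\Delta)=2d$. The color
classes are then $d$ nonedges that partition $\Delta_0$, and the argument in the
proof of Theorem~\ref{thm:main} shows that $\Delta$ is the boundary of the
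crosspolytope.

\end{document}
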